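\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref,mathrsfs}
\usepackage{paralist}
\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\e}{\varepsilon}

\title[Homoclinic orbits and gaps of Aubry sets]{Minimal homoclinic orbits and the topology\\ of the gaps of Aubry sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine, in every dimension, which projected Aubry sets on $\T^n$ force the existence of a minimal homoclinic orbit. They are those for which some component of the complement cannot be built from handles of index at most $n-2$. For a single Aubry class and $n\neq4$, we prove that each component contains at least as many minimal homoclinic orbits as it needs handles of index $n-1$. For every compact connected set, this number is attained by a smooth Lagrangian having that set as its projected Aubry set.
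\end{abstract}
\maketitle

\section{Introduction}
Orbits homoclinic to the minimizing sets of Mather's theory \cite{Mather} are usually found by minimizing the action in a covering space, see \cite{Bolotin,Fathi98,Bernard,CP}. This requires a topological hypothesis, typically that the first homology of the manifold relative to the Aubry set is nonzero. Cannarsa and Cheng \cite{CC}, following \cite{CCZ}, proposed to look instead at the critical points of the barrier function. Their method gives orbits with a strong minimality property, and their existence theorem is for $\T^2$. Here we find the exact topological condition for the existence of such orbits on $\T^n$, $n\geqslant2$, and we count them.

Let $L$ be a Tonelli Lagrangian of class $C^2$ on $\T^n$, with Hamiltonian $H$, and let $c\in\R^n$. Denote by $\tilde\A_c$ the Aubry set and by $\A_c$ its projection. A conjugate pair $(u^-,u^+)$ of weak KAM solutions of
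$$
H(x,c+Du(x))=\alpha(c)
$$
defines a barrier function $B=u^--u^+$. When there is a single Aubry class, the pair is unique up to a constant and $B$ is Mather's function $B_c^*$. As in \cite{CC}, an orbit $(\gamma,\dot\gamma)$ outside $\tilde\A_c$ is a {\em minimal homoclinic orbit} if, for some $t_0$, the curve $\gamma$ is calibrated by $u^-$ on $(-\infty,t_0]$ and by $u^+$ on $[t_0,\infty)$. Both of its limit sets then lie in $\tilde\A_c$.

We call the connected components of $\T^n\setminus\A_c$ {\em gaps}. Each minimal homoclinic orbit projects into one gap, and we write $N(\Omega)$ for the number of those in the gap $\Omega$, up to time translation. An {\em exhaustion} of $\Omega$ is a proper Morse function $\Omega\to\R$ which is bounded below. Exhaustions without local maxima always exist \cite{Phillips}. Taking the minimum over all of these, we set
$$
\mu(\Omega)=\min\#\{\text{critical points of index }n-1\}\in\{0,1,\dots,\infty\}.
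$$
Thus $\mu(\Omega)=0$ means that $\Omega$ can be built from handles of index at most $n-2$. The Betti number $b_{n-1}(\Omega)$ is at most $\mu(\Omega)$, and for $n=2$ the two are equal by the classification of surfaces.

Our first result is a lower bound. No regularity of the set $\A_c$ and no nondegeneracy of the orbits is assumed.

\begin{The}\label{th:lower}
Let $L$ be a Tonelli Lagrangian on $\T^n$, let $c\in\R^n$, and let $\Omega$ be a gap of $\A_c$.
\begin{enumerate}[(a)]
\item If $\mu(\Omega)>0$, then $N(\Omega)\geqslant1$. This holds for every conjugate pair, whatever the number of Aubry classes.
\item If there is a single Aubry class and $n\neq4$, then $N(\Omega)\geqslant\mu(\Omega)$.
\item If there is a single Aubry class and $n=4$, then $N(\Omega)\geqslant b_3(\Omega)$, and $N(\Omega)=\infty$ whenever $\mu(\Omega)=\infty$.
\end{enumerate}
\end{The}

The second result shows that the set $\A_c$ forces nothing more. Recall that an Aubry class is connected \cite{CP}.

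\begin{The}\label{th:sharp}
Let $A\subset\T^n$ be nonempty, compact and connected. There is a $C^\infty$ Lagrangian
\begin{equation}\label{eq:form}
L(z,v)=\tfrac12|v|^2+\langle\beta(z),v\rangle+V(z)
\end{equation}
such that $\A_0=A$ is a single Aubry class and $N(\Omega)=\mu(\Omega)$ for every gap $\Omega$. If all the numbers $\mu(\Omega)$ vanish, one can take $\beta=0$.
\end{The}

\begin{Cor}\label{co:iff}
For a nonempty compact set $A\subset\T^n$ the following are equivalent.
\begin{enumerate}[(i)]
\item Whenever $\A_c=A$ for a Tonelli Lagrangian and a class $c$, there is a minimal homoclinic orbit.
\item Some component $\Omega$ of $\T^n\setminus A$ has $\mu(\Omega)>0$.
\end{enumerate}
\end{Cor}

For $n=2$, the condition $\mu(\Omega)>0$ says that $\Omega$ is not contractible. So Theorem~\ref{th:lower}(a) extends \cite[Theorem 1.3]{CC} to all dimensions; see Remark~\ref{re:CC} for the way the hypothesis of that theorem has to be read. For $n=3$, non-contractibility is neither necessary nor sufficient (Example~\ref{ex:contr}).

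By duality, the hypothesis $H_1(\T^n,\A_c;\R)\neq0$ of the covering method amounts to $b_{n-1}(\Omega)>0$ for some gap. The condition $\mu(\Omega)>0$ is strictly weaker, and it gives homoclinic orbits in cases where $\A_c$ has connected preimage in every covering (Example~\ref{ex:knot}). The multiplicity result \cite[Theorem 2.3]{Cheng} uses the word ``minimal'' for minimizers in a covering space, so it counts a different class of orbits.

The proof of Theorem~\ref{th:lower} has two steps.
\begin{enumerate}[(1)]
\item We mollify $B$ and show, by a blow-up, that away from minimal homoclinic orbits all critical points have index at least two. The argument ends with an observation taken from the criterion of \cite{CC}: a line meets an energy surface in at most two points.
\item We choose at most one arc for each orbit and show, by a covering space argument along the sublevel sets of $B$, that these arcs can replace all the critical points of index less than two.
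\end{enumerate}
The corner cutting used in (2) is the idea behind Klingenberg's lemma on geodesic loops. A close relative of this step is due to Herzog and Wilhelm \cite{HW}. For a Riemannian distance function with isolated critical points, they show that a nontrivial relative fundamental group of sublevel sets forces two minimizing segments to meet at angle $\pi$.

Section~2 collects the facts we need from weak KAM theory and handle theory. Theorem~\ref{th:lower} is proved in Section~3. Section~4 contains the proofs of Theorem~\ref{th:sharp} and Corollary~\ref{co:iff}, followed by examples.

\section{Preliminary facts}
\subsection{Weak KAM solutions and barrier functions}
Replacing $L$ by $L-\langle c,v\rangle+\alpha(c)$, we assume that $c=0$ and $\alpha(c)=0$, and we drop the index $c$. Functions on $\T^n$ are identified with periodic functions on $\R^n$.

A Lipschitz function $u$ is a {\em subsolution} if $H(x,Du)\leqslant0$ almost everywhere. Equivalently,
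$$
u(\gamma(t))-u(\gamma(s))\leqslant\int_s^tL(\gamma,\dot\gamma)
$$
for all absolutely continuous curves and all $s<t$. A curve for which equality holds is {\em calibrated} by $u$. A subsolution $u^-$ is a backward weak KAM solution if every $x$ is the endpoint $\gamma(0)$ of a calibrated curve defined on $(-\infty,0]$. We call such a curve a {\em backward ray} at $x$. Forward solutions $u^+$ and {\em forward rays} are defined in the same way with $[0,\infty)$. We write $D^+u$ for the superdifferential and $D^*u$ for the set of limiting differentials. The following facts can be found in \cite{CS,Fathi-book,FS}.

\begin{Pro}\label{pr:wkam}
Let $u^-$ and $u^+$ be a backward and a forward weak KAM solution, and let $B=u^--u^+$.
\begin{enumerate}[(a)]
\item The functions $u^-$, $-u^+$ and $B$ are semiconcave with linear modulus. The map $D^+B$ is upper semicontinuous, and $D^+B(x)$ is the convex hull of $D^*u^-(x)-D^*u^+(x)$.
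\item Rays are $C^2$ extremals of zero energy. The sets $D^*u^-(x)$ and $D^*u^+(x)$ consist of the momenta at $x$ of the backward and of the forward rays, respectively. Each solution is differentiable along its rays at all times $t\neq0$.
\item The $\alpha$-limit set of a backward ray and the $\omega$-limit set of a forward ray lie in $\tilde\A$. At a point of $\A$, every subsolution is differentiable, and its differential is the momentum of the orbit of $\tilde\A$ through that point.
\item For $a\in\A$, let $h(a,x)$ and $h(x,a)$ be the infima of the action over all curves from $a$ to $x$ and from $x$ to $a$. Then $h(a,\cdot)$ is a backward solution and $-h(\cdot,a)$ is a forward solution.
\item If the pair $(u^-,u^+)$ is conjugate, then $B\geqslant0$, and $B=0$ on $\A$. If moreover there is a single Aubry class, then the pair is the one in (d) up to a constant, and $B>0$ outside $\A$.
\end{enumerate}
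\end{Pro}

Since both functions are subsolutions, $B\leqslant B(x)$ along every ray at $x$. Limits of rays are rays, so the graphs of $D^*u^\pm$ are compact.

\subsection{Handle decompositions}
A pair $(X,Y)$ of locally contractible spaces is {\em $1$-connected} if each component $X'$ of $X$ contains exactly one component $Y'$ of $Y$, and $\pi_1(Y')\to\pi_1(X')$ is onto. When $Y$ meets every component of $X$, this holds if and only if every section over $Y$ of a covering of $X$ extends to $X$.

\begin{Pro}\label{pr:handles}
Let $W\subsetneq\T^n$ be a compact smooth submanifold of dimension $n$.
\begin{enumerate}[(a)]
\item $W$ is obtained from a collar of $\partial W$ by attaching handles of index at least $1$.
\item If $(W,\partial W)$ is $1$-connected, and $n=3$ or $n\geqslant5$, then handles of index at least $2$ suffice.
\end{enumerate}
\end{Pro}

Part (a) is \cite[Theorem 8.1]{Milnor}. For $n\geqslant5$, part (b) is the case $r=1$ of Wall's theorem \cite{Wall} that an $r$-connected manifold pair with $r\leqslant n-4$ needs no handles of index at most $r$. For $n=3$ it is the classical fact that the components of $W$ are handlebodies. Indeed, by the loop theorem we may cut $W$ along discs into pieces with $\pi_1$-injective boundary. Each piece is still $1$-connected relative to its boundary, so the inclusion of the boundary is an isomorphism on $H_1$. By duality the boundary is a sphere. The piece is thus simply connected and lifts to $\R^3$, so it is a ball by Alexander's theorem.

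\section{Homoclinic orbits and handles of the gaps}
In this section we fix a conjugate pair and a gap $\Omega$. Sublevel and superlevel sets are taken in $\Omega$. Since $B=0$ on $\partial\Omega$, the sets $\{B\geqslant a\}$ with $a>0$ are compact.

\subsection{Junction points}
Define the set of {\em junction points}
$$
J=\{x\in\Omega: D^*u^-(x)\cap D^*u^+(x)\neq\varnothing\}.
$$
It is closed in $\Omega$. As observed in \cite{CCZ}, a common momentum at $x\in J$ joins a backward and a forward ray into a minimal homoclinic orbit. Such an orbit never meets $\A$, by Proposition~\ref{pr:wkam}(b) and (c). Every zero of $B$ in $\Omega$ belongs to $J$, because there the semiconcave function $u^-$ touches the semiconvex function $u^+$ from above, so that both are differentiable with the same differential.

Let $p^\pm\in D^*u^\pm(x)$ be distinct, and let $v^\pm=H_p(x,p^\pm)$ be the velocities of the corresponding rays $\sigma^\pm$. Since $H(x,p^\pm)=0$, strict convexity gives
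\begin{equation}\label{eq:convex}
\langle p^--p^+,v^-\rangle>0>\langle p^--p^+,v^+\rangle .
\end{equation}
As $p^--p^+\in D^+B(x)$, it follows that the corner can be cut: for small $\tau>0$,
\begin{equation}\label{eq:corner}
B<B(x)\quad\text{on the segment from }\sigma^-(-\tau)\text{ to }\sigma^+(\tau).
\end{equation}

\begin{Lem}\label{le:plateau}
Suppose that $B>0$ on $\Omega$, and let $\gamma$ be a minimal homoclinic orbit in $\Omega$. Then $\dot\gamma$ never vanishes, and $\gamma^{-1}(J)$ is a compact interval $[t_-,t_+]$ on which $\gamma$ is injective and $B\circ\gamma$ is constant. For all $q\in D^+B(\gamma(t))$,
\begin{equation}\label{eq:mono}
\langle q,\dot\gamma(t)\rangle>0\ \text{ if }t<t_-,\qquad \langle q,\dot\gamma(t)\rangle<0\ \text{ if }t>t_+ .
\end{equation}
Call $\gamma([t_-,t_+])$ the {\em plateau} of $\gamma$. If the plateaus of two distinct orbits meet, then both are reduced to the same point.
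\end{Lem}

\begin{proof}
The times $t_0$ allowed in the definition of minimality form a closed interval, on which $\gamma$ is calibrated by both solutions. So $B\circ\gamma$ is a positive constant there. Since $B(\gamma(t))\to0$ as $t\to\pm\infty$, this interval is compact; call it $[t_-,t_+]$. For $t<t_-$, the only element of $D^*u^-(\gamma(t))$ is the momentum of $\gamma$, and it does not belong to $D^*u^+(\gamma(t))$. Hence $\gamma(t)\notin J$, and \eqref{eq:mono} follows from \eqref{eq:convex}. The case $t>t_+$ is symmetric.

If $\dot\gamma(t)=0$, then $L(\gamma(t),0)=0$ because the energy is zero. This, or a double point in $[t_-,t_+]$, would give a closed curve of zero action outside $\A$, which is impossible. Finally, if $t_-<t_+$, then at each point of the plateau one of $u^\pm$ is differentiable, so no other orbit has a junction there.
\end{proof}

\subsection{Regularization of the barrier function}
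Let $\rho$ be a smooth probability density on $\R^n$ which is positive on the open unit ball and zero outside it. For a smooth function $\e:\Omega\to(0,\infty)$, set
$$
B_\e(x)=\int B(x+\e(x)y)\rho(y)\,dy .
$$
This function is smooth on $\Omega$.

\begin{Lem}\label{le:blowup}
For each compact set $K\subset\Omega\setminus J$ there is $\delta>0$ with the following property. If $x\in K$,
$$
\e(x)+|D\e(x)|+|D^2\e(x)|\leqslant\delta\quad\text{and}\quad DB_\e(x)=0,
$$
then $D^2B_\e(x)$ has at least two negative eigenvalues, counted with multiplicity.
\end{Lem}

\begin{proof}
Otherwise there are points $x_k\to x$ in $K$ and functions $\e_k$, whose $2$-jets at $x_k$ tend to zero, such that $DB_{\e_k}(x_k)=0$ and $D^2B_{\e_k}(x_k)$ is nonnegative on a hyperplane $E_k$. Put $r_k=\e_k(x_k)$ and
$$
w_k^\pm(z)=\frac{u^\pm(x_k+r_kz)-u^\pm(x_k)}{r_k}.
$$
Along a subsequence, $E_k\to E$ and $w_k^\pm\to w^\pm$ locally uniformly, with $w^-$ concave and $w^+$ convex. By uniform semiconcavity, the gradients converge almost everywhere. Since $Dw_k^\pm(z)=Du^\pm(x_k+r_kz)$, we obtain
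\begin{equation}\label{eq:grad}
Dw^\pm(z)\in D^*u^\pm(x)\quad\text{for almost every }z.
\end{equation}

The functions $F_k(\xi,s)=\int(w_k^--w_k^+)(\xi+sy)\rho(y)\,dy$ converge in $C^2$ near $(0,1)$, and
$$
\frac{B_{\e_k}(x_k+r_k\xi)-B(x_k)}{r_k}=F_k(\xi,\eta_k(\xi)),\qquad\eta_k(\xi)=\frac{\e_k(x_k+r_k\xi)}{r_k}.
$$
Here $\eta_k(0)=1$, while $D\eta_k(0)$ and $D^2\eta_k(0)$ tend to zero. Therefore the function $G(\xi)=\int(w^--w^+)(\xi+y)\rho(y)\,dy$ satisfies $DG(0)=0$, and $D^2G(0)\geqslant0$ on $E$. The first relation says that
$$
p:=\int Dw^-\rho\,dy=\int Dw^+\rho\,dy .
$$

The distributions $-D^2w^-$ and $D^2w^+$ are measures with values in the nonnegative symmetric matrices. For $e\in E$, the second relation thus forces both measures $D^2w^\pm(e,e)$ to vanish on the open unit ball. By the Cauchy--Schwarz inequality $D^2w^\pm(e,\cdot)$ vanishes there too, so $\partial_ew^\pm$ is constant on the ball. Hence, almost everywhere on the ball, both $Dw^-$ and $Dw^+$ lie on the line $\ell=p+E^\perp$.

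By \eqref{eq:grad}, $p$ belongs to the convex hull of each of the two sets $\ell\cap D^*u^\pm(x)$. Both are contained in $\ell\cap\{H(x,\cdot)=0\}$, which has at most two points. Disjoint subsets of such a set have disjoint convex hulls. So the two sets meet and $x\in J$, a contradiction.
\end{proof}

\begin{Pro}\label{pr:morse}
Suppose that $B>0$ on $\Omega$, and let $O\subset\Omega$ be an open set containing $J$. There is a Morse function $f$ on $\Omega$, with $|f-B|\leqslant B/10$, whose critical points outside $O$ have index at least $2$. Given finitely many compact arcs of minimal homoclinic orbits which avoid $J$, we may also require $f$ to have nonzero derivative along them.
\end{Pro}

\begin{proof}
Take $\e=\sum c_i\chi_i$, where $(\chi_i)$ is a locally finite partition of unity on $\Omega$ with compact supports. With small constants $c_i>0$, the $2$-jet of $\e$ is smaller than any prescribed positive continuous function. We can therefore arrange that $|B_\e-B|<B/10$ and that Lemma~\ref{le:blowup} applies at all points of $\Omega\setminus O$.

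The vector $DB_\e(x)$ differs by $O(|D\e(x)|)$ from an average of $DB$ over the ball of radius $\e(x)$ about $x$. By \eqref{eq:mono} and the upper semicontinuity of $D^+B$, we can also arrange that $B_\e$ has nonzero derivative along the given arcs. All these properties are open in the Whitney $C^2$ topology, in which Morse functions are dense.
\end{proof}

Note that $1/f$ is an exhaustion of $\Omega$, and that a critical point of index $\lambda$ for $f$ has index $n-\lambda$ for $1/f$.

\subsection{Sublevel sets of the barrier function}
The next lemma says that, however degenerate a plateau may be, only two local components of the sublevel set reach it.

\begin{Lem}\label{le:local}
Suppose that $B>0$ on $\Omega$. Let $I$ be either the plateau of an orbit $\gamma$, or a single point $x\notin J$. In the latter case let $\gamma$ be a backward ray at $x$ followed by a forward ray, and let $t_\pm=0$. Let $b$ be the value of $B$ on $I$, and let $U\subset\Omega$ be an open neighborhood of $I$. Denote by $U^\pm$ the component of $U\cap\{B<b\}$ which contains $\gamma(t_\pm\pm\tau)$ for small $\tau>0$.

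Then $U^-\cup U^+$ contains all points of $\{B<b\}$ sufficiently close to $I$. If $I$ is a point outside $J$, then $U^-=U^+$.
\end{Lem}

\begin{proof}
The components $U^\pm$ are well defined by \eqref{eq:mono} and \eqref{eq:corner}, and the last assertion follows from \eqref{eq:corner}. Suppose that $z_k\to z\in I$, with $B(z_k)<b$ and $z_k\notin U^-\cup U^+$. Choose backward rays $\sigma_k$ at $z_k$. They lie in $\{B<b\}$, and we may assume that they converge to a backward ray $\sigma$ at $z$.

We claim that, for some $\tau>0$,
$$
\sigma([-\tau,0])\subset U\quad\text{and}\quad\sigma(-\tau)\in U^-\cup U^+ .
$$
If $\sigma$ is part of $\gamma$, follow it backward to a time slightly before $t_-$. Otherwise $z=\gamma(t_+)$, since $u^-$ is differentiable at $\gamma(t)$ for $t<t_+$, and the momentum of $\sigma$ differs from that of the forward part of $\gamma$. Then \eqref{eq:corner} gives $\sigma(-\tau)\in U^+$ for small $\tau$. This proves the claim.

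For large $k$, the arc $\sigma_k([-\tau,0])$ joins $z_k$ to $U^-\cup U^+$ inside $U\cap\{B<b\}$, a contradiction.
\end{proof}

For the rest of this subsection, assume that $B>0$ on $\Omega$ and that $N(\Omega)<\infty$. By Lemma~\ref{le:plateau}, $J$ is the disjoint union of $k\leqslant N(\Omega)$ plateaus. Choose one orbit $\gamma_i$ for each of them.

Fix $a>0$ such that $10a<\max_\Omega B$ and $B>10a$ on $J$. Apply Proposition~\ref{pr:morse} with $O=\{B>10a\}$ and with the arcs of the $\gamma_i$ on which $a/2\leqslant B\leqslant10a$. After a small perturbation, $a$ and $6a$ are regular values of $f$. Set
$$
W=\{f\geqslant a\},\qquad C=\{a\leqslant f\leqslant6a\},\qquad W_b=W\cap\{B<b\}.
$$
Then $\partial W\subset W_{5a}\subset C$, the set $\{B\geqslant2a\}$ lies in the interior of $W$, and all critical points of $f$ in $\{f\leqslant6a\}$ have index at least $2$.

Each $\gamma_i$ meets $W$ in one immersed arc, with both ends on $\partial W$. Near $J$ these arcs are embedded and disjoint. If $n\geqslant3$, a $C^1$-small perturbation away from $J$ makes them embedded and disjoint everywhere. If $n=2$, we first make their crossings transversal, and then remove each crossing by reconnecting the two strands consistently with the direction in which $B$ decreases. The velocities $v$ with $\langle q,v\rangle<0$ for all $q\in D^+B$ form an open convex cone, so these operations preserve the strict monotonicity of $B$ away from $J$. Likewise they preserve that of $f$ in $C$. We obtain a union $\Gamma$ of $k$ disjoint embedded arcs in $W$, with ends on $\partial W$, such that:
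\begin{enumerate}[(G1)]
\item $\Gamma$ contains $J$ and coincides with $\bigcup\gamma_i$ near $J$;
\item $B$ is strictly monotone along each component of $\Gamma\setminus J$;
\item $f$ has nonzero derivative along $\Gamma\cap C$.
\end{enumerate}
By (G3), $f$ has a gradient-like vector field on $C$ which is tangent to $\Gamma$. Let $T$ be a thin open tubular neighborhood of $\Gamma$ in $W$ such that $T\cap C$ is a union of its flow lines. Put $\Gamma_0=\Gamma$ if $n\geqslant3$, and $\Gamma_0=\varnothing$ if $n=2$. In both cases, removing $\Gamma_0$ does not disconnect any connected open set.

\begin{Pro}\label{pr:connected}
The pair $\big(W\setminus\Gamma_0,\ (\partial W\cup T)\setminus\Gamma_0\big)$ is $1$-connected.
\end{Pro}

\begin{proof}
Consider a covering of $W\setminus\Gamma_0$. To shorten the notation, a section ``over $X$'' will mean a section over $X\setminus\Gamma_0$. Let $s_0$ be a section over $\partial W\cup T$. We have to extend it to $W$.

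By Morse theory, $C\setminus\Gamma_0$ is obtained up to homotopy from $\partial W\setminus\Gamma_0$ by attaching cells of dimension at least $2$. So the restriction of $s_0$ to $\partial W$ extends over $C$. The extension agrees with $s_0$ along the flow lines in $T\cap C$. Thus we may regard $s_0$ as a section over $C\cup T$.

For $b\geqslant5a$, call a section over $W_b$ {\em admissible} if it agrees with $s_0$ on $W_{5a}$ and near $\Gamma\cap W_b$. It is unique if it exists, because a backward ray joins each point of $W_b$ to $W_{5a}$ inside $W_b$. Let $b$ be the supremum of the levels for which an admissible section exists, and suppose that $b<\infty$. By uniqueness, there is an admissible section $s$ over $W_b$.

We claim that $s$ extends near each point $x$ with $B(x)=b$, the extension being $s_0$ if $x\in\Gamma$. We apply Lemma~\ref{le:local} in each of three cases.
\begin{itemize}
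\item If $x\notin\Gamma$, let $U$ be a small ball about $x$ which avoids $\Gamma$. The covering is trivial over $U$, and over the connected set $U^-=U^+$ the section $s$ lies in one sheet. That sheet extends $s$ near $x$.
\item If $x\in\Gamma\setminus J$, take $U\subset T$. By (G2) and the lemma, $U^-=U^+$ meets $\Gamma$. So $s$ and $s_0$ agree somewhere on this set, and hence everywhere on it. Thus $s_0$ extends $s$ near $x$.
\item If $x\in J$, let $U\subset T$ be a neighborhood of the plateau through $x$. Both $U^-$ and $U^+$ meet $\Gamma$, by (G1). Again $s=s_0$ on both, and $s_0$ extends $s$ near $x$.
\end{itemize}

The germ at $x$ of such an extension is unique, since $x$ belongs to $\Gamma$ or, by \eqref{eq:corner}, to the closure of $\{B<b\}$. The level set $\{B=b\}$ is compact, so the local extensions fit together on a neighborhood of it. This gives an admissible section over $W_{b'}$ for some $b'>b$, a contradiction.

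Hence there is an admissible section over $W$. It agrees with $s_0$ on $\partial W$ and near $\Gamma$, and therefore on $T$.
\end{proof}

\subsection{Counting homoclinic orbits}
\begin{proof}[Proof of Theorem \ref{th:lower}]
If $N(\Omega)=0$, then $J$ is empty, and so $B>0$ on $\Omega$. Proposition~\ref{pr:morse}, with $O=\varnothing$, gives an exhaustion $1/f$ whose indices are at most $n-2$. This proves (a).

For (b) and (c) we have $B>0$ on $\Omega$, and we may assume that $N(\Omega)<\infty$. Let $f$, $W$, $T$ and $k\leqslant N(\Omega)$ be as above. The gap $\Omega$ is obtained from $W$ by attaching handles of index at most $n-2$. Suppose that $W$ is built on a collar of $\partial W$ with no $0$-handle and $m$ handles of index $1$. Replacing $f$ on $W$ by the corresponding Morse function, we get $\mu(\Omega)\leqslant m$. In particular, $\mu(\Omega)<\infty$ by Proposition~\ref{pr:handles}(a).

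Proposition~\ref{pr:connected} and excision give $H_1(W,\partial W\cup T;\R)=0$. So $H_1(W,\partial W;\R)$ is spanned by the $k$ arcs of $\Gamma$, and by duality
$$
b_{n-1}(\Omega)\leqslant b_{n-1}(W)\leqslant k .
$$
This proves (c), and also (b) for $n=2$.

Finally, let $n=3$ or $n\geqslant5$. Attach to a collar of $\partial W$ the $k$ handles of index $1$ whose cores are the arcs of $\Gamma$, and let $W'$ be the closure of the rest of $W$. By Proposition~\ref{pr:connected}, the pair $(W',\partial W')$ is $1$-connected. By Proposition~\ref{pr:handles}(b), the decomposition can be completed with handles of index at least $2$. Hence $\mu(\Omega)\leqslant k$.
\end{proof}

\section{Lagrangians with few minimal homoclinic orbits}
Fix a nonempty compact connected set $A\subsetneq\T^n$; for $A=\T^n$, Theorem~\ref{th:sharp} holds with $\beta=0$ and $V=0$. We start from a Lagrangian $\frac12|v|^2+\frac12|Df|^2$, whose projected Aubry set consists of $A$ and the critical points of $f$. We then remove these points from the Aubry set one at a time. A function is called {\em flat} on a set if it vanishes there with all its derivatives.

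\subsection{An adapted function}
\begin{Lem}\label{le:f}
There is a smooth function $f$ on $\T^n$, flat on $A$ and positive elsewhere, whose critical points outside $A$ form a finite or infinite sequence $q_1,q_2,\dots$ accumulating only on $A$, with the following properties. In Euclidean coordinates $(x,y)\in\R^{\lambda_j}\times\R^{n-\lambda_j}$ centered at $q_j$, there are boxes $Q_j=\{|x|\leqslant R_j,\ |y|\leqslant R_j\}$, disjoint from $A$, such that:
\begin{enumerate}[(i)]
\item $\lambda_j\geqslant1$, and each gap $\Omega$ contains exactly $\mu(\Omega)$ points $q_j$ with $\lambda_j=1$;
\item $\max_{Q_{j+1}}f<\min_{Q_j}f$;
\item on $Q_j$ we have $f=f(q_j)+a_j\big(\frac12|y|^2-\psi_j(|x|)\big)$, where $a_j>0$, the function $\psi_j$ is smooth and flat at $0$, $\psi_j'>0$ on $(0,\infty)$, and $\psi_j(R_j)=R_j^2/2$;
\item if $\lambda_i=1$, the two descending gradient lines which leave $q_i$ along the $x$-axis avoid all other boxes and tend to $A$.
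\end{enumerate}
\end{Lem}

We refer to the lines in (iv) as {\em separatrices}.

\begin{proof}
On each gap take an exhaustion $\varrho$ which realizes $\mu$, and let $f_0$ be a positive multiple of $e^{-\varrho}$. Choose the multiples so that $\{f_0\geqslant t\}$ is a compact subset of $\T^n\setminus A$ for every $t>0$. We modify $f_0$ in small disjoint balls about its critical points.

First, make the critical values distinct and number them in decreasing order. By the Morse lemma, after composing with a diffeomorphism supported near $q_j$, we have $f_0=f_0(q_j)+\frac12(|y|^2-|x|^2)$ near $q_j$ in Euclidean coordinates.

Second, for $j=1,2,\dots$ in turn, consider the finitely many separatrices issuing from earlier points. Add $\eta\zeta x_1$ to $f_0$, where $\eta>0$ is small and $\zeta\geqslant0$ is a cutoff function equal to $1$ near $q_j$. We take the support of $\zeta$ much smaller than the chart, and disjoint from those separatrices which do not converge to $q_j$. The others arrive in $\{x=0\}$. Under the new descending flow they remain in $\{x_1\leqslant0\}$ until they leave the chart at a lower level, whereas the critical point has moved to $x_1=\eta$, with the same normal form. In the end no separatrix converges to a critical point. So we can choose the $R_j$ such that (ii) and (iv) hold even for the boxes of size $2R_j$.

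Third, choose $\psi_j$ flat at $0$, with $\psi_j(r)=r^2/2$ for $r\geqslant r_j$ and $0<\psi_j'\leqslant2r_j$ on $(0,r_j]$. Add $\zeta(y)\big(\frac12|x|^2-\psi_j(|x|)\big)$, where now $\zeta=1$ for $|y|\leqslant R_j$ and $\zeta$ is supported in $|y|<2R_j$. For small $r_j$ this term is $C^1$-small, so it creates no critical points. It does not move the separatrices.

Finally, let $(\chi_i)$ be a locally finite partition of unity on $(0,\infty)$, with compact supports, whose members are constant on each interval $f_0(Q_j)$. Put $f=\sum_ic_i\int_0^{f_0}\chi_i(t)\,dt$. Each term vanishes near $A$, so the series converges in $C^\infty(\T^n)$ if the constants $c_i>0$ decrease fast enough. Outside $A$, the functions $f$ and $f_0$ have the same critical points and gradient lines.
\end{proof}

\subsection{A local model}
The following lemma replaces the maximum point of $-\psi(|x|)$ by a corner.

\begin{Lem}\label{le:model}
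Let $\lambda\geqslant1$ and let $\psi$ be as in Lemma~\ref{le:f}(iii). For small $\e>0$, there are a smooth Lagrangian
$$
\tfrac12|v|^2+\langle\omega(x),v\rangle+\tfrac12\psi'(|x|)^2+P(x)
$$
on $\R^\lambda$ and two subsolutions $w^\pm$ of its Hamilton--Jacobi equation at level zero, with the following properties.
\begin{enumerate}[(a)]
\item For $|x|\geqslant\e$ we have $\omega=0$, $P=0$ and $w^\pm=\pm\psi(|x|)$. As $\e\to0$, $\omega$ and $P$ tend to $0$ in $C^\infty$, and $w^\pm\to\pm\psi(|x|)$ uniformly.
\item $P(0)>0$ and $2\psi'|\omega|+|\omega|^2\leqslant P$.
\item Each point of $\{|x|<\e\}$ is the end of a $w^-$-calibrated arc starting on $\{|x|=\e\}$, and the start of a $w^+$-calibrated arc ending there.
\item If $\lambda\geqslant2$, then $\omega=0$ and $(w^-,w^+)$ has no junction point. If $\lambda=1$, the junction points form a segment of positive length, which is the plateau of the orbit crossing $[-\e,\e]$ from right to left.
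\end{enumerate}
\end{Lem}

\begin{proof}
For $\lambda\geqslant2$, the minimal width of a simplex in $\R^\lambda$ exceeds twice its inradius, because no two facets are parallel. By approximation, there is a smooth convex body $K\subset\{|x|\leqslant1/8\}$ with the same property and with $0$ in its interior. For $\lambda=1$ take $K=[-1/8,1/8]$. Let $d$ be the signed distance to $\partial K$, positive inside $K$. It is smooth outside a compact subset of the interior of $K$. On $\{1/2\leqslant|x|\leqslant1\}$ we have $1+d\geqslant0$, and the radial derivative of $d$ is at most $-1/2$.

Let $\zeta$ be a radially nonincreasing cutoff function, equal to $1$ for $|x|\leqslant1/2$ and supported in $|x|<1$. Put $m=2\max_{[0,\e]}\psi'$ and
$$
g(x)=\zeta(x/\e)\,m\e\big(1+d(x/\e)\big)-\big(1-\zeta(x/\e)\big)\psi(|x|),\qquad P=\tfrac12\big(|Dg|^2-\psi'(|x|)^2\big).
$$
For $|x|\leqslant\e/2$ we have $|Dg|=m$ almost everywhere. So $P$ is smooth, and $P\geqslant3m^2/8$ on this ball. For $|x|\geqslant\e/2$, the radial derivative of $g$ is at most $-\psi'(|x|)$, so $P\geqslant0$ and $Dg\neq0$. Since $\psi$ is flat at $0$, the number $m$ and all derivatives of $\psi$ on $[0,\e]$ are $O(\e^i)$ for every $i$. Hence $P\to0$ in $C^\infty$.

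For $\lambda\geqslant2$, take $\omega=0$ and $w^-=-w^+=g$. The arcs in (c) consist of a shortest segment to $\partial(\e K)$, if the point lies in $\e K$, and a gradient line of $g$. At a junction point, $D^*g$ would contain two opposite vectors. This could only happen inside $\e K$, at the center of an inscribed ball touching the boundary at two antipodal points. The minimal width of $K$ would then be at most twice its inradius, which is excluded.

For $\lambda=1$, we have $g=g(0)-m|x|$ on $[-\e/2,\e/2]$. Let $\delta=\e/32$ and $\theta(x)=m\e\,\theta_0(x/\e)$, where $\theta_0$ is a fixed smooth function with $0\leqslant\theta_0'\leqslant1/4$ and $\theta_0(x)=\pm1/32$ for $\pm x\geqslant1/4$. Take $\omega=\theta'$. On $[-\e/2,\e/2]$ set
$$
w^-=g(0)+\theta-m|x+\delta|,\qquad w^+=-g(0)+\theta+m|x-\delta|,
$$
and set $w^-=-w^+=g$ elsewhere. These functions are continuous. On $[-\e/2,\e/2]$ they solve the equation, which there reads $|w'-\omega|=m$. On the support of $\omega$ we have $2\psi'|\omega|+|\omega|^2\leqslant5m^2/16\leqslant P$.

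The arcs calibrated by $w^-$ come from the left for $x\leqslant-\delta$, and from the right for $x\geqslant-\delta$. Those calibrated by $w^+$ go to the left for $x\leqslant\delta$, and to the right for $x\geqslant\delta$. This gives (c) and (d), with plateau $[-\delta,\delta]$.
\end{proof}

\subsection{The global construction}
\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $f$ be given by Lemma~\ref{le:f}, and let $L_0=\frac12|v|^2+\frac12|Df|^2$. For small numbers $\e_j$, to be chosen below, let $\omega_j,P_j,w_j^\pm$ be given by Lemma~\ref{le:model} for $\lambda_j$ and $\psi_j$. Define
\begin{equation}\label{eq:Lj}
L_j=L_{j-1}+\chi_j(y)\big(a_j\langle\omega_j(x),v_x\rangle+a_j^2P_j(x)\big),
\end{equation}
where $0\leqslant\chi_j\leqslant1$, $\chi_j=1$ for $|y|\leqslant R_j/2$, and $\chi_j$ is supported in $|y|<R_j$. If $\lambda_j=n$, there is no variable $y$ and $\chi_j=1$. The added term is supported in $Q_j$, and we require its coefficients to have $C^j$ norm at most $2^{-j}$. Let $L=L_\infty$ be the limit of the sequence, or its last term if it is finite.

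\smallskip
{\em Step 1: the Aubry set.} Each $L_j$, $0\leqslant j\leqslant\infty$, is smooth and of the form \eqref{eq:form}, with $V$ flat on $A$. Its Hamiltonian is $\frac12|p-\beta|^2-V$. By Lemma~\ref{le:model}(b), $|\beta|^2\leqslant V$, and both $f$ and $-f$ are subsolutions. Thus $L_j\geqslant0$, with $L_j(z,0)=0$ on $A$. So the critical value is $0$, and $A$ lies in the projected Aubry set. For $L$ we have $V>0$ outside $A$. The zero function is a strict subsolution there, and hence $\A_0=A$.

That $A$ lies in one class follows from flatness, by a Sard-type argument (compare \cite{FFR}). Since $A$ is connected, any two of its points are joined by a chain of $O(r^{-n})$ segments of length at most $r$ with ends in $A$. On these segments $V=O(r^{2n})$. Running through each at speed $r^n$ costs an action $O(r^{n+1})$, and the total tends to zero with $r$.

Let $u_j^\pm$ be the solutions for $L_j$ given by Proposition~\ref{pr:wkam}(d) with $a\in A$, and let $J_j$ be the set of their junction points outside $A$. Among the subsolutions which vanish on $A$, the function $u_j^-$ is the largest and $u_j^+$ is the smallest. In particular $u_j^-\geqslant f$ and $u_j^+\leqslant-f$. Moreover,
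\begin{equation}\label{eq:below}
u_j^-=f=-u_j^+\quad\text{on every set }\{f<t\}\text{ on which }L_j=L_0 .
\end{equation}
Indeed, the action along a gradient line equals the variation of $f$. One can descend along such lines, passing each critical point at arbitrarily small cost since none is a local minimum, until one is arbitrarily close to $A$.

\smallskip
{\em Step 2: stability.} Let $j<k\leqslant\infty$. By \eqref{eq:below} and Lemma~\ref{le:f}(ii), $u_j^\pm=\mp f$ wherever $L_k\neq L_j$. So $u_j^\pm$ are subsolutions for $L_k$, and
\begin{equation}\label{eq:order}
u_k^-\geqslant u_j^-,\qquad u_k^+\leqslant u_j^+ .
\end{equation}
Keep $L_j$ fixed and let the coefficients of $L_k-L_j$ tend to zero in $C^2$. Testing with almost optimal curves for $L_j$ and using \eqref{eq:order}, we see that $u_k^\pm\to u_j^\pm$ pointwise. The convergence is uniform because the functions are equi-Lipschitz. Hence rays converge to rays, along subsequences, and we obtain the following.
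\begin{itemize}
\item[(S)] A compact set disjoint from $A\cup J_j$ is disjoint from $J_k$, provided that the coefficients of $L_k-L_j$ are small enough in $C^2$.
\end{itemize}

\smallskip
{\em Step 3: the solutions near $q_j$.} Let $Q_j'=\{|x|<R_j/4,\ |y|<R_j/4\}$. We claim that, for small $\e_j$,
\begin{equation}\label{eq:product}
u_j^\pm=\mp\big(f(q_j)+\tfrac12a_j|y|^2\big)+a_jw_j^\pm(x)\quad\text{on }Q_j' .
\end{equation}
We treat $u_j^-$; the other case is symmetric. Let $\phi$ be the right-hand side of \eqref{eq:product} on $Q_j\cap\{|y|\leqslant R_j/2\}$, and let $\phi=f$ elsewhere. Then $\phi$ is a subsolution away from the set $\{|x|\leqslant\e_j,\ |y|=R_j/2\}$, where it may jump. Put $\kappa=f(q_j)+a_jR_j^2/16$. For small $\e_j$, we have $\phi>\kappa$ near that set and $\phi<\kappa$ on $Q_j'$. So $\min(\phi,\kappa)$ is a Lipschitz subsolution vanishing on $A$, and $u_j^-\geqslant\phi$ on $Q_j'$.

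Conversely, each $(x,y)\in Q_j'$ is the end of a curve calibrated by $\phi$. Its second component is $e^{a_jt}y$, $t\leqslant0$. Its first component is the arc of Lemma~\ref{le:model}(c), with time rescaled by $a_j$, continued radially for $|x|\geqslant\e_j$. In the latter region the curve is a gradient line of $f$. Followed backward, it reaches $\{|x|=R_j\}$ at a level of $f$ below the support of $L_j-L_0$. There $u_j^-=f=\phi$ by \eqref{eq:below}. Hence $u_j^-\leqslant\phi$ on $Q_j'$, which proves \eqref{eq:product}.

By \eqref{eq:product}, a junction point in $Q_j'$ must have $y=0$. So $I_j:=J_j\cap Q_j'$ is empty if $\lambda_j\geqslant2$, and is a segment of the $x$-axis of positive length if $\lambda_j=1$.

\smallskip
{\em Step 4: choice of the parameters.} Fix a level $t_j$ strictly between $f(Q_{j+1})$ and $f(Q_j)$; if $q_j$ is the last critical point, take any $t_j\in(0,\min_{Q_j}f)$. We choose the $\e_j$ inductively so that
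\begin{equation}\label{eq:induction}
J_j\cap\{f\geqslant t_j\}=I_1\cup\dots\cup I_j .
\end{equation}
By the previous stage, if there is one, and by \eqref{eq:below},
$$
J_{j-1}\cap\{f\geqslant t_j\}=I_1\cup\dots\cup I_{j-1}\cup\{q_j\}.
$$

Let $i<j$. From points near $I_i$, the calibrated curves of Step 3 continue as gradient lines close to the separatrices of $q_i$. By Lemma~\ref{le:f}(iv), they reach $\{f<t_j\}$ without meeting $Q_{i+1},\dots,Q_j$. Together with \eqref{eq:below} and \eqref{eq:order}, this gives $u_j^\pm=u_i^\pm$ on an open neighborhood $U_i\subset Q_i'$ of $I_i$ which does not depend on $\e_j$. Now apply (S) to $L_{j-1}$, $L_j$ and the compact set
$$
\{f\geqslant t_j\}\setminus(U_1\cup\dots\cup U_{j-1}\cup Q_j').
$$
We obtain \eqref{eq:induction} for all small $\e_j$.

Having fixed $\e_j$, we use (S) once more. We require the sum of all later perturbations to be so small that $J_\infty$ avoids the compact set
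$$
\{f\geqslant t_j\}\cap\{\operatorname{dist}(\cdot,I_1\cup\dots\cup I_j)\geqslant1/j\}.
$$
This can be done by imposing finitely many smallness conditions on each later parameter. If the sequence $(q_j)$ is infinite, these sets cover the complement of $A\cup\bigcup_iI_i$, so $J_\infty\subset\bigcup_iI_i$. If it is finite, the same inclusion follows from \eqref{eq:induction} and \eqref{eq:below}.

\smallskip
{\em Step 5: the count.} If $\lambda_i=1$, the two separatrices and the $x$-axis of $Q_i$ carry an extremal of $L_i$. It is calibrated by $u_i^-$ up to the end of $I_i$, and by $u_i^+$ from the beginning of $I_i$. It avoids all other boxes and tends to $A$ in both directions. By \eqref{eq:order} and the definition of $u_\infty^\pm$ through infima of the action, it is calibrated in the same way by $u_\infty^\pm$. So it is a minimal homoclinic orbit of $L$ with plateau $I_i$.

Every minimal homoclinic orbit of $L$ has a junction point in some $I_i$. Since $I_i$ has positive length, Lemma~\ref{le:plateau} shows that it is the orbit just described. By Lemma~\ref{le:f}(i), $N(\Omega)=\mu(\Omega)$ for every gap. If no $\lambda_j$ equals $1$, then $\beta=0$.
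\end{proof}

\begin{proof}[Proof of Corollary \ref{co:iff}]
Theorem~\ref{th:lower}(a) shows that (ii) implies (i). If (ii) fails, then $H_c^1(\T^n\setminus A;\R)\cong H_{n-1}(\T^n\setminus A;\R)=0$. The exact sequence
$$
H^0(\T^n)\to\check H^0(A)\to H^1_c(\T^n\setminus A)
$$
shows that $A$ is connected. Theorem~\ref{th:sharp} then gives a Lagrangian for which (i) fails.
\end{proof}

\subsection{Examples and remarks}
\begin{ex}
If $\A_c$ is a point, its only gap has $b_{n-1}=\mu=n$. So there are at least $n$ minimal homoclinic orbits, and this is optimal in every dimension, including $n=4$. On $\T^2$, for any Aubry set with a single class, the optimal number in a gap $\Omega$ is $b_1(\Omega)$.
\end{ex}

\begin{ex}\label{ex:knot}
Let $\Omega$ be the interior of the exterior of a nontrivial knot, placed inside a ball of $\T^3$, and let $\A_c=\T^3\setminus\Omega$ be a single class. Then $b_2(\Omega)=0$, and $\A_c$ has connected preimage in every connected covering of $\T^3$. An optimal exhaustion gives a presentation of the knot group with $\mu(\Omega)$ relations. Since the abelianization is infinite cyclic, this presentation has at most $\mu(\Omega)+1$ generators. Hence
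$$
N(\Omega)\geqslant\operatorname{rank}\pi_1(\Omega)-1\geqslant1 .
$$
\end{ex}

\begin{ex}\label{ex:contr}
An open solid torus in $\T^3$ is not contractible, but it has $\mu=0$, so it need not contain any minimal homoclinic orbit. On the other hand, a contractible open $3$-manifold with $\mu=0$ is an increasing union of balls, and hence is homeomorphic to $\R^3$. So a gap homeomorphic to the Whitehead manifold, although contractible, always contains such an orbit.
\end{ex}

\begin{Rem}\label{re:CC}
The hypothesis of \cite[Theorem 1.3]{CC} is that $\T^2\setminus U$ is non-contractible for some open neighborhood $U$ of $\A_c$. It has to be understood as saying that some gap is non-contractible. Indeed, let $A$ be the complement of two open discs with disjoint closures. Then $\T^2\setminus U$ is disconnected for every small neighborhood $U$ of $A$, and yet Theorem~\ref{th:sharp} gives a Lagrangian with single Aubry class $A$ and no minimal homoclinic orbit.
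\end{Rem}

\begin{Rem}
We do not know whether $N(\Omega)\geqslant\mu(\Omega)$ always holds for $n=4$. Proposition~\ref{pr:connected} is valid in that dimension, and the only missing step is Proposition~\ref{pr:handles}(b). Note also that Theorem~\ref{th:sharp} counts minimal homoclinic orbits only. It does not exclude homoclinic orbits of other kinds.
\end{Rem}

\end{document}
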